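\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\rt}{\mathbb{R}^2}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\mm}{\bm{m}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Patlak-Keller-Segel system beyond blow-up]{The Patlak-Keller-Segel system for several populations beyond blow-up: which species collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K40, 35B40, 35B44, Secondary: 35Q92}
\keywords{Multi-species chemotaxis; measure-valued solutions; partial collapse; symmetrization; singular Liouville system}

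\begin{abstract}
We determine the large time behaviour of the planar multi-species Patlak-Keller-Segel system with a symmetric non-negative interaction matrix, for arbitrary masses and arbitrary measure data. Solutions are continued through blow-up as limits of the flows with mollified kernel. Let $\Lambda_J$ be the quadratic polynomials which define the critical masses, and let $S$ be the largest set of species minimizing $J\mapsto\Lambda_J$. The species outside $S$ never form Dirac masses. They spread self-similarly, with a profile given by a singular Liouville system. The species in $S$ concentrate at the centre of this profile. When the minimizer is unique, their whole mass passes, in time average, into Dirac masses. For data with finite second moment we obtain the optimal rate of convergence. We also show that the composition of every Dirac mass obeys the same minimum principle. No radial symmetry is assumed.
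\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article concerns the behaviour, after blow-up and for large times, of the parabolic-elliptic Patlak-Keller-Segel system (PKS-system) for $n$ populations in the plane,
\begin{equation}\label{kss}
\begin{cases}
\partial_t\rho_i=\Delta\rho_i-\sum_{j=1}^n a_{ij}\nabla\cdot(\rho_i\nabla u_j) &\text{in }\rt\times(0,\infty),\\[2pt]
\nabla u_i=K*\rho_i,\qquad K(x)=-\dfrac{x}{2\pi|x|^2},\\[2pt]
\rho_i(0)=\rho_i^0, & i\in I:=\{1,\dots,n\}.
\end{cases}
\end{equation}
Here $\rho_i$ is the density of the $i$-th species and $u_i$, which solves $-\Delta u_i=\rho_i$, is the signal it emits. Throughout, the matrix $A=(a_{ij})$ is symmetric with non-negative entries. This is the conflict free model of Wolansky \cite{W}. We write $\br=(\rho_1,\dots,\rho_n)$, and $\bb=(\beta_1,\dots,\beta_n)$ for the vector of initial masses.

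For one species with $a_{11}=1$ and finite second moment, solutions spread self-similarly if $\beta<8\pi$, concentrate in infinite time if $\beta=8\pi$, and blow up in finite time if $\beta>8\pi$ \cite{BDP,BCM}. See \cite{BC1,BC2} for recent precise asymptotics. Continuations beyond blow-up were obtained by regularization in \cite{Pou,Vel,DS,LSV}. The expectation that a super-critical solution ends as a single Dirac mass carrying the whole population is stated as an open question in the survey \cite{Bla}.

For several species the role of $8\pi$ is played by the polynomials of \cite{CSW,SW}. For $\mm\in[0,\infty)^n$ and $J\subset I$, let $|\mm|=\sum_i m_i$, and let $\mm_J$ be $\mm$ with the entries outside $J$ replaced by $0$. Set
\begin{equation}\label{lambda}
\Lambda(\mm):=8\pi|\mm|-\mm\cdot A\mm,\qquad
\Lambda_J:=\Lambda(\bb_J)=\sum_{i\in J}\beta_i\Big(8\pi-\sum_{j\in J}a_{ij}\beta_j\Big),
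\end{equation}
so that $\Lambda_\emptyset=0$. A smooth solution has three basic properties.
\begin{itemize}
\item Each mass $\beta_i$ is conserved.
\item The second moment $M_2(\br)=\sum_i\int|x|^2\,d\rho_i$ has the constant derivative $\Lambda_I/2\pi$.
\item The solution is a Wasserstein gradient flow of the free energy
\[
\sum_i\int\rho_i\ln\rho_i\,dx+\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\rho_i(x)\ln|x-y|\rho_j(y)\,dxdy.
\]
\end{itemize}
Karmakar and Wolansky \cite{KW19} used the last property to prove global existence for sub-critical masses, that is, when $\Lambda_J>0$ for all $J\ne\emptyset$. They constructed self-similar solutions in this range \cite{KW18}. They also proved infinite time aggregation at critical masses, where $\Lambda_I=0$ and the other inequalities remain strict \cite{KW20}. He and Tadmor \cite{HT} obtained decay under a sub-criticality condition, and blow-up when $\Lambda_I<0$.

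Once some $\Lambda_J$ is negative, a question appears which has no scalar counterpart: \emph{which of the species collapse, and what becomes of the others?} For two species it is known that blow-up can occur while the second moment increases \cite{CEV,EVC}, and that a radial collapse may contain only one of the species \cite{ESS}. Formal and numerical studies can be found in \cite{SSC,ZF}. As far as we know, the rigorous results for systems stop at the first blow-up time. We answer the question for every $n$, $A$ and $\bb$.

We first specify how solutions are continued. Fix a radial function $0\le\eta\in C_c^\infty(B_1)$ with integral $1$. Put $\eta_\ve=\ve^{-2}\eta(\cdot/\ve)$ and $K_\ve=\eta_\ve*K$, and consider
\begin{equation}\label{reg}
\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_ib_i),\qquad b_i=\sum_ja_{ij}K_\ve*\rho_j .
\end{equation}
This is the gradient flow of the free energy with mollified logarithm, a regularization of the type used in \cite{Pou,DS}. It has a global solution for every datum in $\mathcal M^n$, where $\mathcal M$ denotes the finite non-negative Borel measures on $\rt$.

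\begin{Def}\label{def}
A curve $\br:[0,\infty)\to\mathcal M^n$ is a \emph{generalized solution} of \eqref{kss} if there are $\ve_p\to0$ and solutions $\br^p$ of \eqref{reg} with $\ve=\ve_p$, with uniformly bounded masses, such that $\br^p(t)\to\br(t)$ vaguely for every $t\geq0$. We write
\[
m_i(x,t):=\rho_i(t)(\{x\}),\qquad m_i(t):=\sum_xm_i(x,t),\qquad Z_t:=\{x:\mm(x,t)\neq0\}.
\]
\end{Def}

The free energy is of no use in the super-critical range, because it is unbounded from below even on sets of bounded second moment. Our argument rests instead on two bounds for the second moment. First, we show that through all collapses and collisions
\begin{equation}\label{idea}
2\pi\frac{d}{dt}M_2(\br(t))=\Lambda_I-\sum_{x\in Z_t}\Lambda(\mm(x,t))\le\Lambda_I-\min_{J\subset I}\Lambda_J .
\end{equation}
Second, we construct a self-similar state with a central Dirac mass whose second moment grows at exactly the maximal rate allowed by \eqref{idea}. By symmetrization, no solution is more concentrated than this state, and this bounds $M_2(\br(t))$ from below. The two bounds differ only by the constant $M_2(\br^0)$, which keeps the solution close to the self-similar state forever.

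Symmetrization for chemotaxis goes back to D\'iaz, Nagai and Rakotoson \cite{DN,DNR}. The idea of matching it against a second moment identity is due to Gallagher, Gallay and Lions \cite{GGL}, for the Oseen vortex. Bedrossian and Masmoudi \cite[Appendix B]{BM} used it for the scalar sub-critical profile. Our compactness theory follows the scalar one of \cite{SS,LSV}. The proof of \eqref{idea} adapts an observation used by Chen, Li and Wang \cite{CLW}: a localized second moment is almost minimal at the time when it is centred on an atom.

\subsection{Main results}
Let $\Lambda_*:=\min_{J\subset I}\Lambda_J\le0$. Among the sets $J$ which attain the minimum there are a largest one, $S$, and a smallest one, $S_0$ (Lemma \ref{alg}). They coincide unless $\bb$ lies on one of finitely many quadrics. Put
\[
F:=I\setminus S,\qquad \gamma_i:=\frac1{2\pi}\sum_{j\in S}a_{ij}\beta_j\quad(i\in F),\qquad
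\Gamma_i:=\min_{J\not\ni i}\Lambda_J-\Lambda_*>0\quad(i\in S_0).
\]
Then $\gamma_i<2$. Consider the singular Liouville system
\begin{equation}\label{liou}
Q_i(y)=c_i|y|^{-\gamma_i}\exp\Big(-\frac{|y|^2}4+\sum_{j\in F}a_{ij}U_j(y)\Big),\qquad\int Q_i\,dy=\beta_i,\qquad i\in F,
\end{equation}
where $U_j=-\frac1{2\pi}\ln|\cdot|*Q_j$ and the $c_i>0$ are normalizing constants. To a solution we associate
\begin{equation}\label{P}
P_i(t):=\beta_i\delta_0\quad(i\in S),\qquad P_i(x,t):=\frac1tQ_i\Big(\frac x{\sqrt t}\Big)\quad(i\in F).
\end{equation}

\begin{Th}\label{main}
Let $\bb\in[0,\infty)^n$ be arbitrary. The system \eqref{liou} has exactly one radial solution. Every generalized solution $\br$ whose datum $\br^0\in\mathcal M^n$ has masses $\bb$ satisfies the following.
\begin{itemize}
\item[(a)] If $i\in F$, then $\rho_i(t)$ is absolutely continuous for every $t>0$, and
\[
\lim_{t\to\infty}\|\rho_i(t)-P_i(t)\|_{L^1(\rt)}=0.
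\]
\item[(b)] If $i\in S$, then $\rho_i(t)(\{|x|>r\sqrt t\})\to0$ as $t\to\infty$, for every $r>0$. If $i\in S_0$, then moreover
\[
\lim_{T\to\infty}\frac1T\int_0^Tm_i(t)\,dt=\beta_i .
\]
\item[(c)] If $M_2(\br^0)<\infty$, then for all $t>0$
\begin{equation}\label{rate}
\sum_{i\in I}\int|x|\,d\big|\rho_i(t)-P_i(t)\big|\le C(A,\bb)\,M_2(\br^0)^{1/2},\qquad
\sum_{i\in S}\int|x|^2\,d\rho_i(t)\le M_2(\br^0).
\end{equation}
Furthermore,
\begin{equation}\label{cond}
\int_0^\infty\Big(1-\frac{m_i(t)}{\beta_i}\Big)dt\le\frac{2\pi M_2(\br^0)}{\Gamma_i}\qquad\text{for }i\in S_0 .
\end{equation}
If in addition $a_{ij}>0$ for all $i,j\in S$, then the set of times at which $Z_t$ has more than one point has finite measure.
\item[(d)] If $\br^0=\bb\delta_0$, then $\br(t)=\bm P(t)$ for all $t>0$.
\end{itemize}
\end{Th}

So the outcome does not depend on how the populations are initially arranged. In view of \eqref{idea}, the group which collapses is the one that lets the others spread fastest. The sub-critical masses are those with $S=\emptyset$, and the critical masses of \cite{KW20} have $S_0=\emptyset$ and $S=I$.

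In the variable $y=x/\sqrt t$, the first estimate in \eqref{rate} gives the rate $t^{-1/2}$, in particular in the $1$-Wasserstein distance. It is optimal. Indeed, for the translate of $\bm P$ with datum $\bb\delta_z$, the left hand side is at least $|\bb||z|=|\bb|^{1/2}M_2(\br^0)^{1/2}$ at every time.

The second theorem provides the solutions and describes their singularities. For $\varphi\in C^2(\rt)$ and $x\neq y$ let
\[
H_\varphi(x,y):=\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}.
\]

\begin{Th}\label{struct}
Every $\br^0\in\mathcal M^n$ is the datum of a generalized solution. Every generalized solution is narrowly continuous, conserves the mass of each species, and has the following properties.
\begin{itemize}
\item[(a)] $Z_t$ is finite for each $t>0$, and $Z=\{(x,t):t>0,\ x\in Z_t\}$ is closed in $\rt\times(0,\infty)$. Outside $Z$, $\br$ solves \eqref{kss} classically.
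\item[(b)] Let $\mu=\sum_i\rho_i$. For almost every $t$ and all $\varphi\in C_c^2(\rt)$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,d\mu=\int_{\rt\setminus Z_t}\Delta\varphi\,d\mu-\sum_{i,j}\frac{a_{ij}}{4\pi}\iint_{x\ne y}H_\varphi(x,y)\,d\rho_i(x)d\rho_j(y).
\end{equation}
\item[(c)] For every $t>0$ and $x\in Z_t$,
\begin{equation}\label{stable}
\Lambda(\mm(x,t))=\min\{\Lambda(\mm'):0\le\mm'\le\mm(x,t)\}.
\end{equation}
\end{itemize}
\end{Th}

For one species, \eqref{stable} says that atoms weigh at least $8\pi/a_{11}$. For $n$ species it characterizes the possible atoms: by Theorem \ref{main}(d), every vector $\mm$ satisfying \eqref{stable} gives a stationary solution $\mm\delta_0$. Bounded classical solutions extend to generalized ones (Remark \ref{classical}), so \eqref{stable} applies to the collapses formed at the first blow-up time.

\begin{Rem}[Examples]
(i) Let $n=2$, $a_{11}=1$, $a_{22}=0$, $a_{12}=a$, $\beta_1>8\pi$ and $\beta_2>0$. Then $\Lambda_I-\Lambda_{\{1\}}=2\beta_2(4\pi-a\beta_1)$. If $a\beta_1>4\pi$, both species collapse. If $a\beta_1<4\pi$, only the first does, and the second escapes with profile $c|y|^{-a\beta_1/2\pi}e^{-|y|^2/4}$. In this case $\Lambda_I$ is negative for small $\beta_2$ and positive for large $\beta_2$, so its sign does not decide the outcome.

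(ii) Let $a_{ij}=\omega_i\omega_j$ with $\omega_i>0$, as for self-gravitating Brownian particles of masses $\omega_i$, and let all $\beta_i>0$. Suppose $S\neq\emptyset$ and put $X=\sum_{j\in S}\omega_j\beta_j$. Adding or removing one index shows that $S=\{i:\omega_iX>4\pi\}$. Thus the heavy particles condense and the light ones escape.
\end{Rem}

We do not prove that the continuation is unique for general data. Both theorems hold for every continuation in the sense of Definition \ref{def}, and $\bm P$ does not depend on $\eta$.

Section \ref{s2} collects the properties of $\Lambda$. Sections \ref{s3} and \ref{s4} contain the estimates for \eqref{reg} and the passage to the limit, and Section \ref{s5} proves \eqref{weak}. The self-similar state is constructed in Section \ref{s6} and compared with arbitrary solutions in Section \ref{s7}. The proofs are completed in Section \ref{s8}.

\section{Notations and Preliminaries}\label{s2}

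\subsection{Measures and cut-off functions}
Vague and narrow convergence are understood in duality with $C_0(\rt)$ and $C_b(\rt)$, respectively. The measures of mass at most $M$ form a compact metric space for the vague topology. We always write $\mu=\sum_i\rho_i$, $\mu^p=\sum_i\rho_i^p$, and so on. Inequalities between vectors are componentwise, and $|E|$ is the area of a set $E$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and we set
\[
\chi_R=\chi(\cdot/R),\qquad\Omega_R=\{R/2\le|x|\le3R\},\qquad\alpha=1+\max_i\sum_ja_{ij}.
\]

\subsection{Properties of the polynomial $\Lambda$}
Zero masses are allowed. An index with $\beta_i=0$ does not affect $\Lambda_J$, so it belongs to $S\setminus S_0$. In particular $\beta_i>0$ for $i\in F\cup S_0$.

\begin{Lem}\label{alg}
\begin{itemize}
\item[(a)] Unions and intersections of minimizers of $J\mapsto\Lambda_J$ are minimizers. Hence $S$ and $S_0$ are well defined.
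\item[(b)] If $0\le\mm\le\bb$, then $\Lambda(\mm)\ge\Lambda_*$, and $\Lambda(\mm)-\Lambda_*\ge\Gamma_i(1-m_i/\beta_i)$ for $i\in S_0$.
\item[(c)] There is $c_0>0$ such that $\Lambda(\bb_S+\mm)-\Lambda_*\ge2c_0|\mm|$ for $0\le\mm\le\bb_F$.
\item[(d)] $(A\bb_S)_i<4\pi$ for $i\in F$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from
\[
\Lambda_{J\cup L}+\Lambda_{J\cap L}=\Lambda_J+\Lambda_L-2\bb_{J\setminus L}\cdot A\bb_{L\setminus J}\le\Lambda_J+\Lambda_L.
\]
Given $0\le\mm\le\bb$, let $J$ be a random set which contains each $i$ independently with probability $m_i/\beta_i$ (probability $1$ if $\beta_i=0$). Then
\[
\Lambda(\mm)=\mathbb E\,\Lambda_J+\sum_ia_{ii}m_i(\beta_i-m_i)\ge\mathbb E\,\Lambda_J ,
\]
which gives (b). For the vector $\bb_S+\mm$ of (c), the random set contains $S$. It is strictly larger than $S$, hence not a minimizer, with probability at least $\max_{i\in F}m_i/\beta_i$. This gives (c). Finally, for $i\in F$,
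\[
0<\Lambda_{S\cup\{i\}}-\Lambda_S=\beta_i\big(8\pi-2(A\bb_S)_i-a_{ii}\beta_i\big).\qedhere
\]
\end{proof}

\section{A priori Estimates and the regularity of the approximations}\label{s3}

\subsection{The regularized system}
By Newton's theorem $K_\ve(x)=\theta(|x|/\ve)K(x)$, where $\theta(r)=\int_{B_r}\eta\in[0,1]$ equals $1$ for $r\ge1$. Hence $|\nabla^lK_\ve(x)|\le C_l|x|^{-1-l}$ uniformly in $\ve$, and
\begin{equation}\label{div}
-\nabla\cdot b_i=\sum_ja_{ij}\,\eta_\ve*\rho_j .
\end{equation}
For fixed $\ve$, the kernel $K_\ve$ and all its derivatives are bounded. The usual contraction argument in Duhamel's formula therefore gives a unique global solution of \eqref{reg} for each datum in $\mathcal M^n$. It is non-negative and conserves each mass. For $t>0$ it is a $C^1$ curve in $W^{l,1}\cap W^{l,\infty}$, for every $l$.

In this section $\br$ is such a solution, with total mass at most $M$. Constants may depend on $A$, $\eta$ and $M$, but not on $\ve$. The symmetry of $A$ gives, for $\varphi\in C^2_c(\rt)$,
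\begin{equation}\label{weakeps}
\frac d{dt}\int\varphi\,d\mu=\int\Delta\varphi\,d\mu-\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\theta\Big(\frac{|x-y|}\ve\Big)H_\varphi(x,y)\,d\rho_i(x)d\rho_j(y).
\end{equation}
Consequently
\begin{equation}\label{lip}
\Big|\int\varphi\,d\mu(t)-\int\varphi\,d\mu(s)\Big|\le C\|D^2\varphi\|_\infty|t-s|.
\end{equation}
This cancellation is not available for a single species. We control the individual species through the next lemma.

\subsection{Regularity where the mass is small}

\begin{Lem}\label{eps}
There is $m_0=m_0(A,\eta)>0$ with the following property. If $t_0\ge r^2$ and $\mu(t)(B_{2r}(x_0))\le m_0$ for $t_0-r^2<t\le t_0$, then for all $l\ge0$ and $i\in I$
\[
r^{2+l}|\nabla^l\rho_i|+r^{1+l}|\nabla^lb_i|\le C_l\qquad\text{in }B_r(x_0)\times[t_0-r^2/2,t_0].
\]
\end{Lem}

\begin{proof}
Parabolic scaling only changes $\ve$, so we may take $r=1$ and $x_0=0$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3/2}$. Let $f=\zeta^2\mu$, and let $\mathsf Mf$ be its Hardy-Littlewood maximal function.

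\smallskip\noindent{\bf Step 1.} We claim that
\begin{equation}\label{max}
\zeta|b_i|+\zeta^2|\nabla\cdot b_i|\le C(A,\eta)\,(\mathsf Mf+M).
\end{equation}
Let $\zeta(x)>0$ and $d=\zeta(x)/(2\|\nabla\zeta\|_\infty)$. Since $|K_\ve(z)|\le C/|z|$ and $\eta_\ve(z)\le C/|z|^2$, the region $|x-y|\ge d$ contributes at most $CM$ to the left hand side. For $|x-y|<d$ we have $\zeta(x)^2\mu(y)\le4f(y)$. So this region contributes at most
\[
\frac C{\zeta(x)}\int_{|x-y|<d}\frac{f(y)}{|x-y|}\,dy+C\,\eta_\ve*f(x)\le C\,\mathsf Mf(x).
\]

\smallskip\noindent{\bf Step 2.} Let $Y=\sum_i\int\zeta^6\rho_i^2$ and $G=\sum_i\int\zeta^6|\nabla\rho_i|^2$. By \eqref{max} and the maximal inequality in $L^3$,
\[
Y'+2G=\sum_i\int\rho_i^2\big(\Delta\zeta^6+b_i\cdot\nabla\zeta^6-\zeta^6\nabla\cdot b_i\big)\le C_1\int f^3+C,
\]
where $C_1$ does not depend on $M$. Apply the Sobolev inequality $\|v\|_2\le C\|\nabla v\|_1$ to $v=\zeta^3\mu^{3/2}$, and then the Cauchy-Schwarz inequality. This gives
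\[
\int f^3\le C\mu(B_2)\Big(G+\int f^2\Big)\le C_2m_0\Big(G+\int f^3+1\Big),
\]
with $C_2$ independent of $M$. For small $m_0$ we get $Y'+\int f^3\le C$. Since $Y\le\int f^2\le C(\int f^3)^{2/3}$, it follows that $Y'+cY^{3/2}\le C$. Therefore $Y\le C$ on $[t_0-3/4,t_0]$.

\smallskip\noindent{\bf Step 3.} The rest is a bootstrap on slightly decreasing cylinders, with all spatial norms bounded uniformly in time. For a space-time cut-off $\xi$,
\[
(\partial_t-\Delta)(\xi\rho_i)=-\nabla\cdot(\xi\rho_ib_i+2\rho_i\nabla\xi)+\rho_i(\partial_t\xi+\Delta\xi+b_i\cdot\nabla\xi).
\]
The mass outside a ball contributes to $b_i$ a term which is bounded, with all its spatial derivatives, in any smaller ball. Step 2 and Young's inequality thus bound $b_i$ in $L^4$, and so $\rho_ib_i$ in $L^{4/3}$. The heat kernel estimates then bound all $\rho_i$ in $L^3$. Hence $b_i$ is bounded in $L^\infty$, and so is $\rho_i$ by the heat kernel estimates again. From here on, each step gains almost one spatial derivative in H\"older spaces.
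\end{proof}

\section{Convergence of the scheme}\label{s4}

\begin{Prop}\label{comp}
Let $\br^p$ solve \eqref{reg} with $\ve_p\to0$ and total mass at most $M$. Then a subsequence converges vaguely, locally uniformly in $t\geq0$. The limit $\br$ is narrowly continuous, conserves each mass and satisfies Theorem \ref{struct}(a). Moreover, $|\mm(x,t)|\ge m_0$ for $t>0$ and $x\in Z_t$.
\end{Prop}

\begin{proof}
{\bf Step 1: the total measure.} By \eqref{lip} and the Arzel\`a-Ascoli theorem, a subsequence of $\mu^p$ converges locally uniformly in time to a curve $\mu$ satisfying \eqref{lip}. Taking $\varphi=\chi_{R'}-\chi_R$ and letting $R'\to\infty$, we get
\begin{equation}\label{tail}
\mu(t)(\rt\setminus B_{2R})\le\mu(0)(\rt\setminus B_R)+Ct/R^2 .
\end{equation}
In particular, for every $T>0$,
\begin{equation}\label{annulus}
\lim_{R\to\infty}\ \limsup_{p\to\infty}\ \sup_{t\le T}\mu^p(t)(\Omega_R)=0 .
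\end{equation}

\smallskip\noindent{\bf Step 2: the individual species.} Let $\Sigma_t$ be the finite set $\{x:\mu(t)(\{x\})\ge m_0\}$. Fix $t_0\ge0$ and $x_0\notin\Sigma_{t_0}$. For some $r>0$ and all large $p$ we have $\mu^p(t)(B_{3r}(x_0))\le m_0$ whenever $|t-t_0|\le2r^2$. Lemma \ref{eps}, with radius $\min(r,\sqrt t)$, gives
\[
|b_i^p|\le C(r^{-1}+t^{-1/2})\qquad\text{for }|x-x_0|<r,\quad |t-t_0|\le r^2,\quad t>0.
\]
Now let $\varphi\in C_c^\infty(\rt)$ be constant near each point of $\Sigma_{t_0}$. Covering the support of $\nabla\varphi$ by such balls, we obtain
\[
\Big|\frac d{dt}\int\varphi\,d\rho_i^p\Big|\le C(\varphi,t_0)(1+t^{-1/2})
\]
for $t$ near $t_0$ and $p$ large. These test functions are dense in $C_0(\rt)$. So the curves $\rho_i^p$ are equicontinuous at every $t_0$, and a further subsequence converges locally uniformly.

\smallskip\noindent{\bf Step 3: the singular set.} The set $\{(x,t):x\in\Sigma_t\}$ is closed, because $\mu$ is vaguely continuous. Near any point outside it with $t>0$, Lemma \ref{eps} and the equation give uniform convergence of $\rho_i^p$ and of its spatial derivatives. Since $K_\ve=K$ outside $B_\ve$ and $K$ vanishes at infinity, $b_i^p$ converges there to $\sum_ja_{ij}K*\rho_j$. So the limit is a classical solution there. In particular $Z_t=\Sigma_t$ for $t>0$.

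\smallskip\noindent{\bf Step 4: conservation of mass.} Fix $T$. For $R$ large and then $p$ large, \eqref{annulus} and Lemma \ref{eps} with $r=\sqrt t$ give $|b_i^p|\le Ct^{-1/2}$ on the support of $\nabla\chi_R$, for $t\le T$. The constant does not depend on $R$. Hence
\[
\Big|\int\chi_R\,d\rho_i(t)-\int\chi_R\,d\rho_i(0)\Big|\le C(T)/R.
\]
So each mass is conserved, and vague continuity improves to narrow continuity.
\end{proof}

Taking $\br^p(0)=\br^0$ proves the existence statement of Theorem \ref{struct}. The proposition also shows that the convergence in Definition \ref{def} is always locally uniform in time. Consequently, Lemma \ref{eps} holds for generalized solutions under the hypothesis $\mu(t)(\overline{B_{2r}(x_0)})<m_0$ on $[t_0-r^2,t_0]$.

\begin{Lem}\label{resc}
Let $\br$ be a generalized solution, and let $x_l\in\rt$, $t_l\ge0$, $\lambda_l>0$. The curves
\[
\br^{(l)}(t)(E):=\br(t_l+\lambda_l^2t)(x_l+\lambda_lE)
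\]
are generalized solutions. A subsequence converges vaguely, locally uniformly in time, to a generalized solution.
\end{Lem}

\begin{proof}
The same change of variables turns $\br^p$ into a solution of \eqref{reg} with parameter $\ve_p/\lambda_l$ and the same masses. Choose $p=p(l)$ so that this parameter is less than $1/l$ and this solution is within distance $1/l$ of $\br^{(l)}$ on $[0,l]$. Then apply Proposition \ref{comp}.
\end{proof}

\begin{Rem}\label{classical}
Let $\br^0\in(L^1\cap L^\infty)^n$, and suppose that the classical solution $\br^c$ of \eqref{kss} is bounded on $[0,T]$. Let $\bm v$ be the difference between $\br^c$ and the solution of \eqref{reg} with the same datum. With $X=L^1\cap L^3$ we have $\|K_\ve*f\|_\infty\le C\|f\|_X$, and also $\|K_\ve-K\|_1\le\ve$. Duhamel's formula gives
\[
\|\bm v(t)\|_X\le C\int_0^t(t-s)^{-1/2}\big(\ve+\|\bm v(s)\|_X+\|\bm v(s)\|_X^2\big)ds ,
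\]
so $\bm v\to0$ on $[0,T]$ as $\ve\to0$. Thus the generalized solutions constructed above agree with $\br^c$ up to its blow-up time.
\end{Rem}

\section{The second moment identity}\label{s5}

\noindent{\bf Proof of Theorem \ref{struct}(b).}
By \eqref{lip} and separability, for almost every $t$ all the functions $t\mapsto\int\varphi\,d\mu(t)$, $\varphi\in C_c^2$, are differentiable at $t$. Let $\mathcal E(\varphi,t)$ be the right hand side of \eqref{weak}, and set
\[
\mathcal D(\varphi,t):=\frac d{dt}\int\varphi\,d\mu-\mathcal E(\varphi,t).
\]
This is linear in $\varphi$ and bounded by $C\|D^2\varphi\|_\infty$. We have to show that it vanishes.

\smallskip\noindent{\bf Step 1.} For almost every $t$ and all $\varphi$,
\begin{equation}\label{local}
|\mathcal D(\varphi,t)|\le C\sum_{x\in Z_t}|D^2\varphi(x)| .
\end{equation}
To see this, integrate \eqref{weakeps} over $[t_1,t_2]$ and split the double integral with the cut-off $\chi_\delta(x-y)$. The function $(1-\chi_\delta(x-y))H_\varphi$ belongs to $C_0(\mathbb R^4)$, and $\theta=1$ on its support once $\ve_p<\delta$. So this part converges as $p\to\infty$. The remaining integrand is bounded by the continuous compactly supported function
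\[
\chi_\delta(x-y)\max_{|z-x|\le2\delta}|D^2\varphi(z)|.
\]
Let $p\to\infty$ and then $\delta\to0$. We obtain \eqref{local} integrated over $[t_1,t_2]$, with the absolute value on the left outside the integral. Now differentiate in time for a countable dense set of $\varphi$, and extend by continuity.

\smallskip\noindent{\bf Step 2.} Let $N(t)=\sum_x\mu(t)(\{x\})^2$. Almost every $t_0>0$ satisfies \eqref{local} and is a Lebesgue point of $N$ and of all the functions $\mathcal D(\varphi,\cdot)$, again by density. Fix such a $t_0$ and a point of $Z_{t_0}$, which we take as the origin. Let $q$ be a non-negative quadratic form and $\varphi_r=q\chi_r$.

Choose $R$ with $\mu(t_0)(B_{4R}\setminus\{0\})<m_0/2$. For $r<R$ apply \eqref{lip} to $\chi_{2R}-\chi_{r/2}$. It shows that $Z_t\cap B_{2R}\subset B_r$ when $|t-t_0|\le cr^2$, with $c>0$ independent of $r$. For these $t$ the Hessians of $\varphi_r$ and $\varphi_R$ agree on $Z_t$. So by \eqref{local}, for $h=\pm cr^2$ and $r$ small,
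\begin{equation}\label{twosided}
0\le\int\varphi_r\,d\mu(t_0+h)=\int\varphi_r\,d\mu(t_0)+\int_{t_0}^{t_0+h}\big(\mathcal D(\varphi_R,t)+\mathcal E(\varphi_r,t)\big)dt .
\end{equation}
The first term on the right is at most $Cr^2\mu(t_0)(B_{2r}\setminus\{0\})=o(r^2)$.

\smallskip\noindent{\bf Step 3.} The term $\mathcal E$ also contributes $o(r^2)$ to \eqref{twosided}. For $\delta>0$ put
\[
W_\delta(t):=(\mu\otimes\mu)(t)\big(\{0<|x-y|\le\delta\}\big)=(\mu\otimes\mu)(t)\big(\{|x-y|\le\delta\}\big)-N(t).
\]
The first term of the last expression is upper semicontinuous in $t$, and $t_0$ is a Lebesgue point of $N$. Therefore
\[
\limsup_{h\to0}\frac1h\int_{t_0}^{t_0+h}W_\delta\,dt\le W_\delta(t_0).
\]
Let $4r\le\delta$. Since $\mu(t)$ has no atoms outside $Z_t$, we have $\mu(t)(B_{2r}\setminus Z_t)^2\le W_\delta(t)$. Also $|\Delta\varphi_r|\le C$ and $|H_{\varphi_r}|\le C\min(1,r/|x-y|)$. Hence
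\[
|\mathcal E(\varphi_r,t)|\le C\big(W_\delta(t)^{1/2}+r/\delta\big).
\]
The claim follows from Jensen's inequality, because $W_\delta(t_0)\to0$ as $\delta\to0$.

Now \eqref{twosided} reads $0\le h\mathcal D(\varphi_R,t_0)+o(h)$ for both signs of $h$. So $\mathcal D(\varphi_R,t_0)=0$. Every test function is a linear combination of functions $\varphi_R$ of this kind, centred at the points of $Z_{t_0}$, plus a function whose Hessian vanishes on $Z_{t_0}$. By \eqref{local}, $\mathcal D(\cdot,t_0)=0$. \qed

\medskip
For a generalized solution with masses $\bb$, define
\begin{equation}\label{Psi}
\Psi(t):=\sum_{x\in Z_t}\Lambda(\mm(x,t))-\Lambda_*
=\big(\Lambda(\mm(t))-\Lambda_*\big)+\sum_{x\neq y}\mm(x,t)\cdot A\mm(y,t).
\end{equation}
Both terms on the right are non-negative, the first by Lemma \ref{alg}(b).

Take $\varphi=|x|^2\chi_R$ in \eqref{weak}. The functions $\Delta\varphi-4$ and $H_\varphi-2$ are bounded uniformly in $R$, and they vanish when $x,y\in B_R$. Moreover,
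\[
4\big(|\bb|-|\mm(t)|\big)-\frac1{2\pi}\Big(\bb\cdot A\bb-\sum_x\mm(x,t)\cdot A\mm(x,t)\Big)=\frac1{2\pi}\Big(\Lambda_I-\sum_x\Lambda(\mm(x,t))\Big).
\]
Therefore
\begin{equation}\label{trunc}
\frac d{dt}\int|x|^2\chi_R\,d\mu=\frac{\Lambda_I-\Lambda_*-\Psi(t)}{2\pi}+O\big(\mu(t)(\rt\setminus B_R)\big).
\end{equation}
If $M_2(\br^0)<\infty$, we integrate in time and let $R\to\infty$, which gives
\begin{equation}\label{virial}
M_2(\br(t))+\frac1{2\pi}\int_0^t\Psi\,ds=M_2(\br^0)+\frac{\Lambda_I-\Lambda_*}{2\pi}\,t .
\end{equation}

\section{The self-similar solution}\label{s6}

For a radial profile, let $\kappa_i(\sigma)$ be the mass of $P_i(1)$ in the centred disc of area $\sigma$. Then $Q_i(y)=\kappa_i'(\pi|y|^2)$ for $i\in F$. Taking the logarithmic derivative in \eqref{liou} and using Newton's theorem, we see that its radial solutions correspond to the case $\delta=0$ of
\begin{equation}\label{ode}
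\begin{cases}
\kappa_i\equiv\beta_i, & i\in S,\\
4\pi\sigma\kappa_i''+\big(\sigma+\delta+(A\bk)_i\big)\kappa_i'=0,\quad\kappa_i'>0\ \text{ on }(0,\infty), & i\in F,\\
\kappa_i(0+)=0,\quad\kappa_i(\infty)=\beta_i, & i\in F.
\end{cases}
\end{equation}
The functions $\kappa_i$ are concave. The parameter $\delta\ge0$ will absorb localization errors in Section \ref{s7}.

\begin{Lem}\label{prof}
There is $\delta_0>0$ such that \eqref{ode} has a solution $\bk^\delta$ for each $\delta\in[0,\delta_0]$. Any sequence of solutions with $\delta\to0$ has a subsequence converging uniformly to a solution with $\delta=0$. For every solution with $\delta=0$, the state \eqref{P} satisfies
\begin{equation}\label{MP}
M_2(\bm P(t))=\frac{\Lambda_I-\Lambda_*}{2\pi}\,t .
\end{equation}
\end{Lem}

\begin{proof}
We may assume $F\ne\emptyset$. By Lemma \ref{alg} we can choose $0<\delta_0\le c_0/2$ with $\delta_0+(A\bb_S)_i<4\pi$ for all $i\in F$. For $\nu\in[0,1]$ consider \eqref{ode} with $\delta+(A\bk)_i$ replaced by
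\[
v_i(\sigma):=\delta+(A\bb_S)_i+\mathbf 1_{\{\sigma>\nu\}}(A\bk_F(\sigma))_i .
\]
The original problem is the case $\nu=0$.

\smallskip\noindent{\bf Step 1: existence for $\nu>0$.} Given $\bk_F\in C([0,\infty])^F$ with $0\le\kappa_i\le\beta_i$, define
\[
\phi_i(\sigma)=\exp\Big(-\frac\sigma{4\pi}-\int_1^\sigma\frac{v_i(s)}{4\pi s}\,ds\Big),\qquad
(\mathcal T\bk_F)_i(\sigma)=\beta_i\frac{\int_0^\sigma\phi_i}{\int_0^\infty\phi_i}.
\]
We have $c\le\phi_i\le C_\nu\sigma^{-(\delta+(A\bb_S)_i)/4\pi}$ on $(0,1]$, and $\phi_i\le e^{-\sigma/4\pi}$ on $[1,\infty)$. These upper bounds are integrable. So $\mathcal T$ is a continuous compact map of this closed convex set into itself. Schauder's theorem gives a fixed point, which is a solution.

\smallskip\noindent{\bf Step 2: no further mass reaches the origin.} Consider any solution with $\nu\in[0,1]$ and $\delta\in[0,\delta_0]$, and let $V=|\bk_F|$. Integrate the equations over $(0,\sigma)$ and add them. The boundary terms at $0$ vanish, since $s\kappa_i'(s)\le\kappa_i(s)$ by concavity. We find
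\[
4\pi\sigma V'(\sigma)+\int_0^\sigma sV'\,ds=4\pi V(\sigma)-\sum_{i\in F}\int_0^\sigma v_i\kappa_i'\,ds .
\]
By the symmetry of $A$, the last sum is at most $\delta V+\bb_S\cdot A\bk_F+\frac12\bk_F\cdot A\bk_F$, evaluated at $\sigma$. Hence
\begin{equation}\label{poh}
4\pi\sigma V'(\sigma)+\int_0^\sigma sV'\,ds\ge\frac12\big(\Lambda(\bk(\sigma))-\Lambda_*\big)-\delta V(\sigma),
\end{equation}
with equality if $\nu=0$.

Here the choice of $S$ enters: by Lemma \ref{alg}(c), the right hand side is at least $c_0V/2$. For $\sigma\le\sigma_0:=c_0/4$ it follows that $4\pi\sigma V'\ge c_0V/4$. Thus
\[
V(\sigma)\le|\bb|\,(\sigma/\sigma_0)^{c_0/16\pi}\qquad\text{for }\sigma\le\sigma_0,
\]
uniformly in $\nu$ and $\delta$.

\smallskip\noindent{\bf Step 3: passage to the limit.} We have $\kappa_i'(\sigma)\le\beta_i/\sigma$, and $e^{\sigma/4\pi}\kappa_i'$ is non-increasing. Together with Step 2 and the equation, this makes the family of all solutions precompact in $C([0,\infty])$ and in $C^1_{loc}(0,\infty)$. Limits keep the boundary values and solve the limiting equation. Their derivatives are positive, being non-negative and non-zero solutions of linear first order equations. Letting $\nu\to0$ gives $\bk^\delta$, and letting $\delta\to0$ gives the second assertion.

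Finally, take $\nu=\delta=0$ and let $\sigma\to\infty$ in the equality \eqref{poh}. This gives $\int_0^\infty sV'\,ds=\frac12(\Lambda_I-\Lambda_*)$. Since $M_2(\bm P(t))=\frac t\pi\int_0^\infty sV'\,ds$, we obtain \eqref{MP}.
\end{proof}

\section{Comparison of concentrations}\label{s7}

The approximations in Definition \ref{def} may carry extra mass which escapes to infinity. This happens when we magnify a solution near one of its atoms. We therefore prove the comparison principle in a localized form.

\begin{Lem}\label{cmp}
Let $\br$ solve \eqref{reg}, with any masses, and let $0<t_1<T$. Let $\xi=\chi_R$ or $\xi\equiv1$, and put
\[
g_i=\xi\rho_i,\qquad h_i=-2\nabla\xi\cdot\nabla\rho_i-\rho_i\Delta\xi+\rho_ib_i\cdot\nabla\xi .
\]
Let $O$ be the set of points where $\xi<1$ that lie within distance $\ve$ of the support of $\xi$. Assume that for some $e\ge0$ and all $i$
\begin{equation}\label{errors}
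\int g_i(t_1)\,dx\le\beta_i+e,\qquad\int_{t_1}^T\|h_i\|_1\,dt\le e,\qquad\sup_{t_1\le t\le T}\mu(t)(O)\le e .
\end{equation}
If $\bk$ solves \eqref{ode} with $\delta\ge3\alpha e$, then
\[
\int_Eg_i(t)\,dx\le\kappa_i\Big(\frac{|E|}{t-t_1}\Big)+2e
\]
for all $t\in(t_1,T]$ and all measurable sets $E$ of finite area.
\end{Lem}

\begin{proof}
{\bf Step 1: a differential inequality.} Let $k_i(s,t)=\sup_{|E|=s}\int_Eg_i(t)\,dx$. Its derivative $\partial_sk_i$ is the decreasing rearrangement $g_i^*$. Let $G\geq1$ be a bound for all $g_i$ on $[t_1,T]$, so that $0\le\partial_sk_i\le G$. The function $k_i$ is Lipschitz in $(s,t)$. By Lemma \ref{tal}, $\partial_s^2k_i$ is bounded for $s$ in compact subsets of $(0,\infty)$. We claim that almost everywhere
\begin{equation}\label{sub}
\partial_tk_i\le4\pi s\,\partial_s^2k_i+\big((A\bm k)_i+\alpha e\big)\partial_sk_i+\|h_i\|_1 .
\end{equation}

Let $\ell=g_i^*(s,t)$, and choose $E$ of area $s$ with $\{g_i(t)>\ell\}\subset E\subset\{g_i(t)\ge\ell\}$. Then $k_i(s,t')\ge\int_Eg_i(t')$ for all $t'$, with equality at $t'=t$. So, wherever $k_i$ is differentiable,
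\[
\partial_tk_i=\int_E\partial_tg_i=\int_E\big(\Delta g_i-\nabla\cdot(g_ib_i)+h_i\big).
\]
The first and second spatial derivatives of $g_i$ vanish almost everywhere on each level set. If $\ell=0$, the first two terms may therefore be integrated over $\rt$, where they give $0$. Then \eqref{sub} holds for almost all such $s$.

Let $\ell>0$. By Lemma \ref{tal}, $\int_E\Delta g_i\le4\pi s\,\partial_s^2k_i$ for almost every $s$. Next, $(g_i-\ell)_+b_i$ is Lipschitz with compact support, so its divergence has integral $0$. By \eqref{div},
\[
-\int_E\nabla\cdot(g_ib_i)=-\ell\int_E\nabla\cdot b_i=\ell\sum_ja_{ij}\int_E\big(\eta_\ve*g_j+\eta_\ve*((1-\xi)\rho_j)\big).
\]
Here $\int_E\eta_\ve*g_j\le k_j(s,t)$, since it is an average of integrals over translates of $E$. The other integral is at most $\mu(t)(O)\le e$, since $E$ lies in the support of $\xi$. This proves \eqref{sub}.

\smallskip\noindent{\bf Step 2: the maximum principle.} The functions $\bar k_i(s,t)=\kappa_i(s/(t-t_1))$ satisfy
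\[
\partial_t\bar k_i=4\pi s\,\partial_s^2\bar k_i+\big((A\bar{\bm k})_i+\delta\big)\partial_s\bar k_i .
\]
For $i\in F$ this is \eqref{ode}, and for $i\in S$ both sides vanish. For $z_0>0$ put
\[
e_i(t)=e+\int_{t_1}^t\|h_i\|_1\le2e,\qquad z(t)=z_0\exp\big(\alpha G(t-t_1)\big),\qquad w_i=k_i-\bar k_i-e_i-z .
\]
Since $a_{ij}\ge0$ and $\delta\ge3\alpha e$, we have
\[
(A\bm k)_i+\alpha e\le(A\bar{\bm k})_i+\delta+(A\bm w^+)_i+\alpha z.
\]
So \eqref{sub} gives
\begin{equation}\label{w}
\partial_tw_i\le4\pi s\,\partial_s^2w_i+\big((A\bar{\bm k})_i+\delta\big)\partial_sw_i+G\,(A\bm w^+)_i .
\end{equation}

Since $k_i\le Gs$, we have $w_i<0$ for $s\le s_0:=z_0/2G$. Since $k_i\le\int g_i(t)\le\beta_i+e_i(t)$, we also have $w_i\le\beta_i-\bar k_i-z_0$. Hence $w_i<0$ whenever $s/(t-t_1)$ is large. This covers all $s\ge s_1$ for some $s_1$, and all $s\ge s_0$ when $t$ is close to $t_1$.

Multiply \eqref{w} by $w_i^+$, integrate over $(s_0,s_1)$ and sum over $i$. The diffusion coefficient is at least $4\pi s_0$ and the drift is bounded. So Young's inequality gives
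\[
\frac d{dt}\sum_i\int(w_i^+)^2ds\le C\sum_i\int(w_i^+)^2ds .
\]
By Gronwall's lemma $w_i\le0$. It remains to let $z_0\to0$.
\end{proof}

By Lemma \ref{prof} we may fix a sequence $\delta_l\downarrow0$ such that $\bk^{\delta_l}$ converges uniformly to a solution $\bk$ of \eqref{ode} with $\delta=0$. From now on $\bm P$ is the corresponding state.

\begin{Prop}\label{dom}
Every generalized solution with masses $\bb$ satisfies
\begin{equation}\label{domineq}
\rho_i(t)(E)\le\kappa_i(|E|/t)
\end{equation}
for all $i\in I$, $t>0$ and Borel sets $E$. In particular, $\rho_i(t)$ is absolutely continuous for $i\in F$.
\end{Prop}

\begin{proof}
Fix $0<t_1<T$ and $l$, and let $e=\delta_l/3\alpha$. We check \eqref{errors} for the approximations $\br^p$ and $\xi=\chi_R$, with $R$ large and then $p$ large. The first condition holds because
\[
\int\chi_R\,d\rho_i^p(t_1)\to\int\chi_R\,d\rho_i(t_1)\le\beta_i.
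\]
The third follows from \eqref{annulus}.

For the second, apply \eqref{annulus} and Lemma \ref{eps} with $r=\sqrt{t_1}$. They bound $\rho_i^p$, $D^2\rho_i^p$ and $b_i^p$ on $\{R-1\le|x|\le2R+1\}\times[t_1,T]$ by a constant $C$ independent of $R$ and $p$. For $R\le|x|\le2R$, Taylor's formula and positivity give
\[
0\le\rho_i^p-s|\nabla\rho_i^p|+Cs^2\qquad\text{for }0\le s\le1.
\]
Choosing $s=(\rho_i^p/C)^{1/2}$, we get $|\nabla\rho_i^p|\le2(C\rho_i^p)^{1/2}$. Since $\|\nabla\chi_R\|_2$ does not depend on $R$, it follows that
\[
\|h_i(t)\|_1\le C(t_1)\,\mu^p(t)(\Omega_R)^{1/2}.
\]
So the second condition also follows from \eqref{annulus}.

Now let $E$ be open and bounded, and take $R$ with $E\subset B_R$. Lemma \ref{cmp} and vague convergence give
\[
\rho_i(t)(E)\le\kappa_i^{\delta_l}\Big(\frac{|E|}{t-t_1}\Big)+\frac{2\delta_l}{3\alpha}.
\]
Let $l\to\infty$ and $t_1\to0$. General Borel sets follow by exhaustion and outer regularity.
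\end{proof}

\section{Large time behaviour}\label{s8}

The next lemma shows that a density satisfying \eqref{domineq} is close to the profile as soon as the two second moments are close.

\begin{Lem}\label{stab}
Let $i\in F$ and $t>0$. Let $\rho\ge0$ have mass $\beta_i$ and finite second moment, and assume $\int_E\rho\le\kappa_i(|E|/t)$ for all $E$. Then
\[
d:=\int|x|^2\big(\rho-P_i(t)\big)dx\ge0\qquad\text{and}\qquad\int|x|\,|\rho-P_i(t)|\,dx\le C(A,\bb)\,d^{1/2}.
\]
\end{Lem}

\begin{proof}
By scaling we may take $t=1$. Let $q(v)=\kappa_i'(\pi v)$, so that $Q_i(x)=q(|x|^2)$. This function is decreasing, and by \eqref{ode} it satisfies $|q'(v)|\le C(1+1/v)q(v)$. The concavity of $\kappa_i$ gives
\[
\int_E\rho\le\kappa_i(\pi v)+q(v)(|E|-\pi v)\qquad\text{for all }v>0 .
\]
Let $\psi$ be measurable with $\frac12|x|^2\le\psi\le\frac32|x|^2$. Take $E=\{\psi<v\}$ and integrate in $v$. By Fubini's theorem,
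\[
\int\psi\rho\,dx=\int_0^\infty\Big(\beta_i-\int_{\{\psi<v\}}\rho\Big)dv\ge\int|x|^2Q_i\,dx+\int_{\rt}\int_{|x|^2}^{\psi(x)}q(v)\,dv\,dx .
\]
Expanding the inner integral to second order, we obtain
\begin{equation}\label{dual}
\int\psi\,(\rho-Q_i)\,dx\ge-C\int\big(\psi-|x|^2\big)^2\Big(1+\frac1{|x|^2}\Big)q\Big(\frac{|x|^2}2\Big)dx .
\end{equation}
The choice $\psi=|x|^2$ gives $d\ge0$. Next, for $h>0$ choose
\[
\psi=|x|^2-h|x|\operatorname{sign}(\rho-Q_i)\mathbf 1_{\{|x|>2h\}}.
\]
Since $\int(1+|x|^2)q(|x|^2/2)\,dx<\infty$, \eqref{dual} becomes
\[
h\int_{|x|>2h}|x||\rho-Q_i|\,dx\le d+Ch^2.
\]
The region $|x|\le2h$ contributes at most $4h\beta_i$ to $\int|x||\rho-Q_i|$. So this integral is at most $d/h+Ch$, and we optimize in $h$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(c) and (d).}
Let $d_i(t)=\int|x|^2\,d(\rho_i(t)-P_i(t))$. Subtracting \eqref{MP} from \eqref{virial}, we obtain
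\begin{equation}\label{key}
\sum_{i\in I}d_i(t)+\frac1{2\pi}\int_0^t\Psi(s)\,ds=M_2(\br^0)\qquad\text{for all }t>0 .
\end{equation}
Every term on the left is non-negative. For $i\in S$, $d_i(t)$ is the second moment of $\rho_i(t)$. For $i\in F$ we use Proposition \ref{dom} and Lemma \ref{stab}. For $\Psi$ we use \eqref{Psi}.

This gives the second estimate in \eqref{rate}. The first follows from Lemma \ref{stab} for $i\in F$, and from the Cauchy-Schwarz inequality for $i\in S$. When $\br^0=\bb\delta_0$ its right hand side vanishes. Then $\br(t)$ and $\bm P(t)$ agree away from the origin and have the same masses, which proves (d).

Identity \eqref{key} also gives $\int_0^\infty\Psi\,dt\le2\pi M_2(\br^0)$. By \eqref{Psi} and Lemma \ref{alg}(b),
\begin{equation}\label{PsiGamma}
\Psi(t)\ge\Gamma_i\big(1-m_i(t)/\beta_i\big)\qquad\text{for }i\in S_0,
\end{equation}
and \eqref{cond} follows. Finally, for $t>0$ the atoms contain only species of $S$ and weigh at least $m_0$. So if $Z_t$ has at least two points, then \eqref{Psi} gives $\Psi(t)\ge2m_0^2\min_{i,j\in S}a_{ij}$. This proves the last assertion of (c). \qed

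\medskip
\noindent{\bf Uniqueness of the radial profile.}
Let $\tilde\bk$ be any solution of \eqref{ode} with $\delta=0$, with associated state $\tilde{\bm P}$. Let $\br$ be a generalized solution obtained from approximations with $\br^p(0)=\bb\delta_0$. Lemma \ref{cmp} applies to them with $\xi\equiv1$ and $e=\delta=0$, so $\br$ satisfies \eqref{domineq} with $\tilde\bk$. Formula \eqref{MP} and Lemma \ref{stab} also hold for $\tilde\bk$. The preceding proof therefore gives $\br=\tilde{\bm P}$ as well as $\br=\bm P$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(a) and (b).}
Absolute continuity was proved in Proposition \ref{dom}. Define $\br^{(\lambda)}(t)(E)=\br(\lambda^2t)(\lambda E)$. As $\lambda\to\infty$, the data $\br^{(\lambda)}(0)$ converge narrowly to $\bb\delta_0$. By Lemma \ref{resc} and (d), $\br^{(\lambda)}\to\bm P$ vaguely, locally uniformly in time. The masses agree, so the convergence is narrow. At $t=1$ this gives the first statement of (b).

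Away from the origin $\bm P$ has no atoms. So for large $\lambda$, Lemma \ref{eps} bounds $\br^{(\lambda)}(1)$ in $C^1$ on each compact subset of $\rt\setminus\{0\}$. For $i\in F$, the densities $\rho_i^{(\lambda)}(1)$ therefore converge pointwise to $Q_i$ on $\rt\setminus\{0\}$. By Scheff\'e's lemma they converge in $L^1$. This is (a).

Next, integrate \eqref{trunc} for $\br^{(\lambda)}$ over $[0,1]$. By \eqref{tail}, the error term is at most $C/R^2+o(1)$ as $\lambda\to\infty$. Hence
\[
\limsup_{\lambda\to\infty}\frac1{2\pi\lambda^2}\int_0^{\lambda^2}\Psi\,dt\le\frac{\Lambda_I-\Lambda_*}{2\pi}-\sum_i\int|x|^2\chi_R\,dP_i(1)+\frac C{R^2}.
\]
By \eqref{MP}, the right hand side tends to $0$ as $R\to\infty$. Together with \eqref{PsiGamma}, this completes (b). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{struct}(c).}
Let $t_0>0$, $x_0\in Z_{t_0}$ and $\mm=\mm(x_0,t_0)$. Apply Lemma \ref{resc} with $\lambda_l\to0$, $x_l=x_0$ and $t_l=t_0-\lambda_l^2$. Since
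\[
\br^{(l)}(1)(E)=\br(t_0)(x_0+\lambda_lE),
\]
the limit is a generalized solution $\tilde\br$ with $\tilde\br(1)=\mm\delta_0$. By conservation of mass, its mass vector is $\mm$.

Let $S$ and $F$ now be the sets associated with $\mm$ in place of $\bb$. For $i\in F$ we have $m_i>0$, while Proposition \ref{dom} says that $\tilde\rho_i(1)=m_i\delta_0$ is absolutely continuous. Hence $F=\emptyset$, which means that $I$ minimizes $J\mapsto\Lambda(\mm_J)$. Lemma \ref{alg}(b) gives \eqref{stable}. \qed

\section{Appendix}

The following inequality is classical \cite{Tal}. We include the proof of the form used in Section \ref{s7}.

\begin{Lem}\label{tal}
Let $g\ge0$ be smooth, Lipschitz and integrable on $\rt$, and let $g^*$ be its decreasing rearrangement on $(0,\infty)$. Then $g^*$ is locally Lipschitz, with $|(g^*)'(s)|\le\|\nabla g\|_\infty(4\pi s)^{-1/2}$. For almost every $s$ with $g^*(s)>0$,
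\[
\int_{\{g>g^*(s)\}}\Delta g\,dx\le4\pi s\,(g^*)'(s).
\]
\end{Lem}

\begin{proof}
The first statement is the fact that symmetric decreasing rearrangement does not increase the Lipschitz constant. The function $g$ vanishes at infinity, so its positive level sets are compact. For a regular value $\ell>0$,
\[
\int_{\{g>\ell\}}\Delta g\,dx=-\int_{\{g=\ell\}}|\nabla g|\,d\mathcal H^1\le0 .
\]
By Sard's theorem and approximation from above, the left hand side is non-positive for every $\ell>0$. This settles the points where $(g^*)'(s)=0$.

The derivative of a locally Lipschitz function vanishes almost everywhere on the preimage of a null set. So for almost every $s$ with $(g^*)'(s)<0$, the level $\ell=g^*(s)$ is regular. Then $|\{g>\ell\}|=s$, and the coarea formula gives
\[
|(g^*)'(s)|^{-1}=\int_{\{g=\ell\}}|\nabla g|^{-1}d\mathcal H^1.
\]
The isoperimetric and Cauchy-Schwarz inequalities now yield
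\[
4\pi s\le\mathcal H^1(\{g=\ell\})^2\le\frac1{|(g^*)'(s)|}\int_{\{g=\ell\}}|\nabla g|\,d\mathcal H^1 .\qedhere
\]
\end{proof}

\end{document}
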